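# SHUFFLE EQUATIONS AND THE IDEALS OF AFFINE SCHUBERT VARIETIES

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This paper concerns the equations of the variety of subspaces fixed by a nilpotent matrix.

Let $T$ be a nilpotent endomorphism of an $n$-dimensional vector space over a field $K$. The Plücker vector $P$ of an $\ell$-dimensional $T$-stable subspace satisfies
$$\textstyle\bigwedge^{\ell}(1+xT)\,P=P$$
identically in $x$. The coefficients of the positive powers of $x$ are linear forms in $P$, called the shuffle equations. When all Jordan blocks of $T$ have the same size, the stable subspaces form a Schubert variety in an affine Grassmannian of type $A$. Hahn, Nebe, Stanojkovski and Sturmfels conjectured that in this case the shuffle equations and the Plücker quadrics generate a prime ideal [HNSS, §4]. We prove their conjecture over every field. We also show that the ideal is radical whenever the block sizes differ by at most one, and for every $T$ when $\ell\le2$.

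The shuffle equations are due to Kreiman, Lakshmibai, Magyar and Weyman [KLMW], who determined the linear part of the ideal for one family of Schubert varieties. Muthiah, Weekes and Yacobi [MWY1] proved that these equations cut out the affine Grassmannian in the Sato Grassmannian, and proposed a finite-dimensional version for arbitrary $T$. In [HNSS] that version is verified for $n\le7$ and disproved for Jordan type $(4,2,2)$, and the case of equal blocks is verified for $n\le8$. For equal blocks the projective scheme defined by the equations is known to be reduced, by Weyman [W] in characteristic zero and by [MWY2] in general. This identifies the ideal only in large degrees, whereas the conjecture concerns every degree.

Our starting point is the work of Ariki, Nakajima and Yamada [ANY] on $r$-reduced Schur functions. Their linear relations are the shuffle equations written in terms of power sums. On the $r$-quotient of a Maya diagram, these relations set to zero the symmetric functions in the union of $r$ alphabets, and a basis is then obtained by rewriting. We extend this to products of Plücker coordinates by letting all the factors share the same alphabets and keeping the symmetric functions as scalars. The result is a basis in every degree when the Jordan blocks are long. To pass to short blocks we intersect two Schubert varieties and use Frobenius splitting, a step adapted from [MWY2].

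The theorem has two further consequences. One is a formula for the Hilbert function, valid over $\mathbb Z$. The other concerns Brauer characters of symmetric groups.

Section 1 collects known facts on shuffle equations, and Section 2 contains the combinatorics. The main theorem is proved in Section 3. Sections 4 and 5 give the two consequences.

## §1 Plücker Coordinates and Shuffle Equations

We work with the space $U$ of linear forms and the transpose $t$ of $T$, so that subspaces are replaced by quotients of $U$. The definitions below make sense for any vector space $U$ with an endomorphism $t$.

Let $G_\ell(U)$ be the homogeneous coordinate ring of the Grassmannian of $\ell$-dimensional quotients of $U$. It is the quotient of $\operatorname{Sym}(\bigwedge^\ell U)$ by the Plücker relations
$$\sum_{S}\operatorname{sgn}(S,S^c)\,(\alpha\wedge v_S)\cdot(v_{S^c}\wedge\beta)=0. \tag{1}$$
Here $1\le i\le\ell$, $\alpha\in\bigwedge^{i-1}U$, $\beta\in\bigwedge^{\ell-i}U$ and $v_0,\dots,v_\ell\in U$. The sum runs over subsets $S\subset\{0,\dots,\ell\}$ of size $\ell-i+1$, and $v_S$ is the ordered wedge product of the $v_s$ with $s\in S$.

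Define operators $\mathrm{sh}_j$ on $\bigwedge^\ell U$ by $\bigwedge^\ell(1+xt)=\sum_j x^j\,\mathrm{sh}_j$, and put
$$A_\ell(U)=G_\ell(U)\Big/\Big(\mathrm{sh}_j\,w\ ;\ 1\le j\le\ell,\ w\in\textstyle\bigwedge^\ell U\Big).$$
The conjecture says that $A_\ell(U)$ is a domain when all Jordan blocks of $t$ have the same size.

The following facts are essentially in [MWY1] and [HNSS]. We include the short proofs.

**Proposition 1.1.** *In (3)–(5), let $t$ be nilpotent and $\dim U=n<\infty$.*

1. *If $U'\subset U$ is $t$-stable, then $A_\ell(U/U')$ is the quotient of $A_\ell(U)$ by the ideal generated by $U'\wedge\bigwedge^{\ell-1}U$.*
2. *Suppose moreover that $U/U'$ has finite dimension $M\ge1$ and that $t$ is nilpotent on it. Then $A_\ell(U')$ is the quotient of $A_{\ell+M}(U)$ by the ideal generated by $\bigwedge^{\ell+1}U'\wedge\bigwedge^{M-1}U$.*
3. *$A_\ell(U)\simeq A_{n-\ell}(U)$.*
4. *Let $R$ be a $K$-algebra. A surjection $\pi:U\otimes R\to R^\ell$ satisfies the shuffle equations if and only if $\pi t=B\pi$ for a matrix $B$ with characteristic polynomial $x^\ell$.*
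5. *Let $K$ be algebraically closed, let $t$ have $r$ blocks of size $d$, and let $\ell\le rd$. Then $\operatorname{Proj}A_\ell(U)$ is irreducible, and its dimension does not depend on $K$.*

**Proof.** Statements (1) and (2) are standard for the rings $G_\ell$. In degree one, both quotient maps commute with the action of $1+xt$. For (2), note that the target is $\bigwedge^M(U/U')\otimes\bigwedge^\ell U'$, and that $1+xt$ has determinant $1$ on $U/U'$. Hence both maps send the shuffle equations onto the shuffle equations.

(3) The isomorphism $G_\ell(U)\simeq G_{n-\ell}(U^*)$ is $SL(U)$-equivariant, and $g=1+xt$ acts on $U^*$ by $(1+xt^*)^{-1}$. Replacing $g$ by $g^{-1}$ does not change the span of the coefficients of the vectors $(g-1)w$, because $g^{-1}-1=-(g-1)g^{-1}$. Finally, $t^*$ and $t$ have the same Jordan type.

(4) The equations say that the surjections $\pi(1+xt)$ and $\pi$ have the same Plücker coordinates over $R[x]$. This means that $\pi(1+xt)=h\pi$ for some $h\in SL_\ell(R[x])$. Comparing coefficients gives $h=1+xB$ and $\pi t=B\pi$.

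(5) By (4), the points are the $GL_\ell$-orbits of tuples $(B,v_1,\dots,v_r)$ such that $B^d=0$ and the $v_a$ generate $K^\ell$ under $B$. These tuples form a nonempty open subset of $\{B^d=0\}\times K^{\ell r}$, on which $GL_\ell$ acts freely. The set $\{B^d=0\}$ is the closure of one conjugacy class, whose dimension does not depend on $K$. ■

We shall use two further published results.

**Proposition 1.2.**

1. *([H], [CHV]) Let $C$ be a graded subalgebra of a polynomial ring with a monomial order. Suppose that the exponents of the leading monomials of $C$ are the lattice points of a rational polyhedral cone. Then $C$ is finitely generated and Cohen–Macaulay.*
2. *([M], [F], [PR]) Let $K$ be algebraically closed of characteristic $p>0$. Let $Z$ be a Schubert variety in the affine Grassmannian of $GL_r$, that is, the reduced closure of an orbit of an Iwahori subgroup. Then $Z$ has a Frobenius splitting compatible with all its Schubert subvarieties.*

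In (2), a compatible splitting is an additive map $\phi:\mathcal O_Z\to\mathcal O_Z$ with $\phi(1)=1$ and $\phi(f^pg)=f\phi(g)$ that preserves the ideal sheaves of these subvarieties. The cited results apply because each component of the affine Grassmannian is a partial affine flag variety of $SL_r$.

## §2 Quotients and Cylindric Tableaux

Fix $r\ge1$. Let $E$ have basis $u_0,u_1,u_2,\dots$, with $tu_m=u_{m+r}$. Thus $E$ is a free $K[t]$-module of rank $r$. Put
$$L_s=\langle u_m\ ;\ m\ge s\rangle,\qquad E_n=E/L_n .$$
The spaces $E_n$, for varying $r$ and $n$, represent exactly the Jordan types whose block sizes differ by at most one. In particular $E_{rd}=E/t^dE$.

A *column* is a sequence $I=(m_1<\dots<m_\ell)$ of nonnegative integers. We write $[I]=u_{m_1}\wedge\dots\wedge u_{m_\ell}$.

For $0\le a<r$, suppose that $I$ has $\mu_a$ entries of the form $a+rj$. The corresponding numbers $j$, with the staircase $(0,1,\dots,\mu_a-1)$ subtracted, form a partition $I[a]$. The tuple $(I[0],\dots,I[r-1])$ is the $r$-quotient of $I$.

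Let $X_a$ be an alphabet of $\mu_a$ variables. The bialternant formula identifies the span of the columns having the given $(\mu_a)$ with the ring of polynomials symmetric in each $X_a$. Under this identification,
$$[I]\longmapsto\pm\prod_a s_{I[a]}(X_a),\qquad \mathrm{sh}_j\longmapsto\text{multiplication by } e_j(X_0\cup\dots\cup X_{r-1}).$$
As in [ANY], the shuffle equations allow one alphabet to be eliminated.

**Lemma 2.1.** *If $U$ is a quotient of the $K[t]$-module $E$, then $A_\ell(U)=A_\ell(U/t^\ell U)$.*

**Proof.** By Proposition 1.1(1), it suffices to show that $[I]=0$ in $A_\ell(E)$ whenever $I$ has an entry $a+rj$ with $j\ge\ell$. Modulo the shuffle equations we have
$$\sum_i h_i(X_a)x^i\equiv\prod_{b\ne a}\ \prod_{z\in X_b}(1-zx).$$
Hence $h_i(X_a)\equiv0$ for $i>\ell-\mu_a$. The first part of $I[a]$ is at least $j-\mu_a+1>\ell-\mu_a$. So the first row of the Jacobi–Trudi determinant for $s_{I[a]}(X_a)$ vanishes. ■

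To multiply columns we treat all distributions of $\ell$ variables among the $r$ alphabets at once. Let $\mathcal P$ be the polynomial ring in $z_i$ and $y_{i,a}$, for $1\le i\le\ell$ and $0\le a<r$. Put
$$\xi_{i,a+rj}=y_{i,a}z_i^{\,j},\qquad D_I=\det(\xi_{i,m_s})_{1\le i,s\le\ell}.$$
The variable $y_{i,a}$ records that $z_i$ belongs to $X_a$. By Laplace expansion, each nonzero coefficient of a $y$-monomial in $D_I$ is $\pm\prod_a s_{I[a]}(X_a)$ times the Vandermonde determinants of the $X_a$.

Give $\mathcal P$ the lexicographic order with
$$z_\ell>y_{\ell,r-1}>\dots>y_{\ell,0}>z_{\ell-1}>y_{\ell-1,r-1}>\cdots .$$
The leading monomial of $D_I$ is then $\prod_i\xi_{i,m_i}$. That of $e_j(z_1,\dots,z_\ell)$ is $z_\ell z_{\ell-1}\cdots z_{\ell-j+1}$.

A *cylindric tableau* of width $k\ge1$ is an $\ell\times k$ array $\tau=(m_{i,c})$ of nonnegative integers whose columns are strictly increasing and whose rows satisfy
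$$m_{i,1}\le m_{i,2}\le\dots\le m_{i,k}\le m_{i,1}+r .$$
We put $\xi(\tau)=\prod_{i,c}\xi_{i,m_{i,c}}$. Such arrays are familiar from [GK] and from the crystals of level $k$ in [FLOTW].

For $\gamma,\gamma'\in\mathbb N^r$ with the same sum, define
$$H(\gamma,\gamma')=\max_{0\le a<r}\big(\gamma'_0+\dots+\gamma'_a-\gamma_0-\dots-\gamma_{a-1}\big)\ \ge 0 .$$
This is a form of the energy function of [NY]. For $k\ge0$, let $\Sigma_k$ be the set of monomials $\prod_i z_i^{\nu_i}\prod_a y_{i,a}^{\gamma_{i,a}}$ such that each $\gamma_i\in\mathbb N^r$ has sum $k$ and
$$\nu_1\ge0,\qquad \nu_{i+1}-\nu_i\ge H(\gamma_i,\gamma_{i+1})\quad(1\le i<\ell). \tag{2}$$

**Lemma 2.2.** *For $k\ge1$, the map $\tau\mapsto\xi(\tau)$ is a bijection from the cylindric tableaux of width $k$ onto $\Sigma_k$.*

**Proof.** Take a row $m_1\le\dots\le m_k\le m_1+r$ of integers, and extend it to all $c\in\mathbb Z$ by $m_{c+k}=m_c+r$. Define $F:\mathbb Z\to\mathbb Z$ by
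$$m_c<s\iff c\le F(s).$$
This is a bijection between such rows and weakly increasing functions satisfying $F(s+r)=F(s)+k$. Explicitly, $F(s)=\sum_{c=1}^k\lceil(s-m_c)/r\rceil$.

If the row contributes the monomial $z^\nu y^\gamma$, it follows that
$$F(a)=\gamma_0+\dots+\gamma_{a-1}-\nu\qquad(0\le a\le r).$$
So rows correspond bijectively to pairs $(\gamma,\nu)$, where $\gamma\in\mathbb N^r$ has sum $k$ and $\nu\in\mathbb Z$. The row is nonnegative exactly when $F(0)\le0$, that is, when $\nu\ge0$.

Let a second row $(m'_c)$ have function $F'$ and pair $(\gamma',\nu')$. Then $m_c<m'_c$ for all $c$ if and only if $F'(s+1)\le F(s)$ for all $s$. By periodicity it suffices to take $0\le s<r$, and the condition becomes $\nu'-\nu\ge H(\gamma,\gamma')$. ■

Call $\tau$ *minimal* if equality holds throughout (2). There is one minimal tableau for each choice of $\gamma_1,\dots,\gamma_\ell$, so there are $\binom{k+r-1}{k}^\ell$ of width $k$. Every element of $\Sigma_k$ factors uniquely as $\xi(\tau)\sigma$, with $\tau$ minimal and $\sigma\in\Sigma_0$. The set $\Sigma_0$ lists, once each, the leading monomials of the monomials in $e_1(z),\dots,e_\ell(z)$.

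## §3 Main Theorem

**Theorem 3.1.** *Let $K$ be any field. Let $t$ be a nilpotent endomorphism of an $n$-dimensional space $U$, with Jordan blocks of sizes $d_1,\dots,d_r$. Let $0<\ell<n$, and put $\ell_0=\min(\ell,n-\ell)$.*

1. *If the numbers $\min(d_a,\ell_0)$ differ from one another by at most one, then $A_\ell(U)$ is reduced.*
2. *If these numbers are all equal, then $A_\ell(U)$ is a domain.*

Part (2) contains the conjecture of [HNSS]. The hypothesis of (1) always holds when $\ell_0\le2$. The counterexample of [HNSS], with type $(4,2,2)$ and $\ell=4$, shows that "one" cannot be replaced by "two".

We begin with $U=E$. Let $\Lambda=K[e_1,\dots,e_\ell]$ be a polynomial ring, and put
$$\tilde A=\big(\Lambda\otimes G_\ell(E)\big)\Big/\Big(e_jw-\mathrm{sh}_jw\ ;\ 1\le j\le\ell,\ w\in\textstyle\bigwedge^\ell E\Big).$$
Grade $\tilde A$ by the degree in $G_\ell(E)$. Then $\tilde A_0=\Lambda$ and $\tilde A/(e_1,\dots,e_\ell)=A_\ell(E)$. For a tableau $\tau$ with columns $I_1,\dots,I_k$, write $[\tau]=[I_1]\cdots[I_k]$.

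**Lemma 3.2.**

1. *With the notation of (1), the following relation holds in $\tilde A$:*
$$\sum_S\operatorname{sgn}(S,S^c)\,\big(\alpha\wedge (tv)_S\big)\cdot(v_{S^c}\wedge\beta)=0. \tag{3}$$
*Here $(tv)_S$ is the ordered wedge product of the $tv_s$ with $s\in S$.*
2. *For $k\ge1$, the space $\tilde A_k$ is spanned by the $[\tau]$ with $\tau$ cylindric of width $k$.*

**Proof.** (1) Work in $\tilde A[x]$. In relation (1), replace each $v_s$ by $(x+t)v_s$, and replace $\beta$ by $\bigwedge^{\ell-i}(x+t)\beta$. The second factor of each term becomes
$$\textstyle\bigwedge^\ell(x+t)\,(v_{S^c}\wedge\beta)=\chi(x)\,(v_{S^c}\wedge\beta),\qquad \chi(x)=x^\ell+e_1x^{\ell-1}+\dots+e_\ell .$$
A monic polynomial is not a zero divisor. We may therefore cancel $\chi(x)$ and then put $x=0$, which gives (3).

(2) Since $k\ge1$, the scalars $e_j$ can be absorbed into a factor. So $\tilde A_k$ is spanned by the products $[I_1]\cdots[I_k]$. We use induction on the nonnegative integer
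$$\Phi(I_1,\dots,I_k)=\sum_{c=1}^k\ \sum_{m\in I_c}(km-rc)^2 .$$
Suppose that the columns do not form a cylindric tableau. There are two cases.

First, suppose that $I_c=(m_s)$ and $I_{c+1}=(m'_s)$ satisfy $m_i>m'_i$ for some $i$. Apply (1), taking the $v$'s to be the basis vectors with indices
$$m'_1<\dots<m'_i<m_i<\dots<m_\ell .$$
Take $\alpha$ and $\beta$ to be the wedge products formed from the remaining entries of $I_c$ and of $I_{c+1}$, respectively. One term of (1) is $\pm[I_c][I_{c+1}]$. In every other nonzero term, one or more entries $m$ of $I_c$ have been exchanged with entries $m'<m$ of $I_{c+1}$. Each exchange lowers $\Phi$ by $2rk(m-m')$.

Second, suppose that $I_k=(m_s)$ and $I_1=(m'_s)$ satisfy $m_i>m'_i+r$ for some $i$. Then $k\ge2$. Apply (3), taking the $v$'s to have indices
$$m'_1<\dots<m'_i<m_i-r<\dots<m_\ell-r ,$$
with $\alpha$ and $\beta$ formed from the remaining entries of $I_k$ and of $I_1$. One term of (3) is $\pm[I_k][I_1]$. In every other nonzero term, one or more pairs of entries $m\in I_k$ and $m'\in I_1$, with $m>m'+r$, have been replaced by $m'+r$ in column $k$ and $m-r$ in column $1$. Each replacement lowers $\Phi$ by $2rk(m-r-m')$.

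In both cases the product is a linear combination of products with smaller $\Phi$. ■

We now use leading monomials, in the manner of the classical treatment of the Grassmannian [S].

**Proposition 3.3.** *For $k\ge1$, the $\Lambda$-module $\tilde A_k$ is free, with basis the $[\tau]$ for $\tau$ minimal of width $k$. The ring $\tilde A$ is Cohen–Macaulay.*

**Proof.** The determinants $D_I$ satisfy the Plücker relations. Since $\xi_{i,m+r}=z_i\xi_{i,m}$, the operator $\mathrm{sh}_j$ acts on them as multiplication by $e_j(z)$. Hence there is a homomorphism
$$\psi:\tilde A\longrightarrow\mathcal P,\qquad [I]\longmapsto D_I,\quad e_j\longmapsto e_j(z).$$
For cylindric $\tau$, the leading monomial of $\psi([\tau])$ is $\xi(\tau)$. These monomials are distinct by Lemma 2.2. Lemma 3.2(2) therefore shows that $\psi$ is injective and that $\Sigma_k$ is the set of leading monomials of $\psi(\tilde A_k)$. The same holds for $k=0$.

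Multiply the $[\tau]$, for $\tau$ minimal, by the monomials in $e_1,\dots,e_\ell$. The leading monomials of the images run through $\Sigma_k$ exactly once. So these products form a $K$-basis of $\tilde A_k$, which proves the first assertion.

Each condition in (2) is a finite system of homogeneous linear inequalities in the exponents. Hence $\bigcup_k\Sigma_k$ is the set of lattice points of a rational polyhedral cone. The $D_I$ and the $e_j(z)$ are homogeneous for the usual grading of $\mathcal P$, so Proposition 1.2(1) applies. ■

**Proposition 3.4.** *The ring $A_\ell(E)$ is a Cohen–Macaulay domain of dimension $(r-1)\ell+1$. The products $[\tau]$, for $\tau$ minimal, form a basis of it in each positive degree.*

**Proof.** Write $N=A_\ell(E)$. By Proposition 3.3, the sequence $e_1,\dots,e_\ell$ is regular on $\tilde A$. Thus $N$ is Cohen–Macaulay and has the stated basis. Its Hilbert function is $\binom{k+r-1}{k}^\ell$, which gives the dimension.

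To prove that $N$ is a domain, we may assume that $K$ is algebraically closed. By Lemma 2.1, $N=A_\ell(E/t^\ell E)$. So $\operatorname{Proj}N$ is irreducible by Proposition 1.1(5).

Put $f=u_0\wedge tu_0\wedge\dots\wedge t^{\ell-1}u_0$. By Proposition 1.1(4) and the Cayley–Hamilton theorem, the $R$-points of the open subscheme $f\ne0$ are the $R[t]$-linear maps
$$E\otimes R\longrightarrow R[t]/(t^\ell),\qquad u_0\longmapsto1 .$$
The images of $u_1,\dots,u_{r-1}$ are arbitrary, so this subscheme is an affine space. Hence $N[f^{-1}]$ is a nonzero domain.

The ring $N$ has a single minimal prime, and $f$ does not lie in it. Being Cohen–Macaulay, $N$ has no embedded primes. Therefore $N$ embeds in $N[f^{-1}]$. ■

The next step passes from $E$ to $E_n$. We apply Proposition 3.4 three times, once through duality.

**Proposition 3.5.** *The ring $A_\ell(E_n)$ is reduced for $1\le\ell\le n$.*

**Proof.** If $\ell=n$, the ring is a polynomial ring in one variable. If $r=1$, it equals $A_\ell(E)$ by Lemma 2.1. So assume that $\ell<n$ and $r\ge2$.

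First let $K$ be algebraically closed of characteristic $p>0$. Choose $M\ge1$ with $n+M\ge r(n-\ell)$, and put $C=A_{\ell+M}(E)$. Consider the ideals
$$\mathfrak a=\big([I]\ ;\ I\not\supset\{0,\dots,M-1\}\big),\qquad \mathfrak b=\big([I]\ ;\ \max I\ge n+M\big)$$
of $C$. We have $L_M\simeq E$ and $L_M/L_{n+M}\simeq E_n$ as $K[t]$-modules. Proposition 1.1(1)–(3) therefore gives
$$C/\mathfrak a\simeq A_\ell(E),\qquad C/\mathfrak b\simeq A_{\ell+M}(E_{n+M})\simeq A_{n-\ell}(E_{n+M}),\qquad C/(\mathfrak a+\mathfrak b)\simeq A_\ell(E_n).$$
The choice of $M$ means that $L_{n+M}\subset t^{n-\ell}E$. So $A_{n-\ell}(E_{n+M})=A_{n-\ell}(E)$ by Lemma 2.1. Proposition 3.4 now shows that $C$ is a domain and that both $\mathfrak a$ and $\mathfrak b$ are prime.

Let $Z=\operatorname{Proj}C$. It is the variety of lattices $L$ of colength $\ell+M$ in the $t$-adic completion of $E$. The primes $\mathfrak a$ and $\mathfrak b$ are the full homogeneous ideals of
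$$Y_0=\{L\in Z\ ;\ L\subset L_M\},\qquad Y_1=\{L\in Z\ ;\ L\supset L_{n+M}\},$$
where the $L_s$ are also completed. All three varieties are irreducible and stable under the Iwahori subgroup fixing the chain $(L_s)$. They are therefore Schubert varieties. By Proposition 1.2(2), $Z$ has a splitting $\phi$ compatible with both $Y_0$ and $Y_1$.

The ring $C$ is generated in degree one and is Cohen–Macaulay of dimension at least two. Hence $C_k=H^0(Z,\mathcal O(k))$ for all $k\ge0$. Twisting $\phi$ by $\mathcal O(k)$ gives additive maps $\phi_k:C_{pk}\to C_k$ such that
$$\phi_k(s^p)=s,\qquad \phi_k(\mathfrak a_{pk})\subset\mathfrak a_k,\qquad \phi_k(\mathfrak b_{pk})\subset\mathfrak b_k .$$
If $s\in C_k$ and $s^p\in\mathfrak a+\mathfrak b$, then $s=\phi_k(s^p)\in\mathfrak a+\mathfrak b$. So $\mathfrak a+\mathfrak b$ is radical.

For general $K$, let $A^{\mathbb Z}$ be the ring defined by the same equations over $\mathbb Z$, so that $A_\ell(E_n)=A^{\mathbb Z}\otimes K$. We have shown that $A^{\mathbb Z}\otimes\mathbb F_p$ is reduced for every prime $p$.

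Suppose that $A^{\mathbb Z}\otimes\mathbb Q$ had a nonzero homogeneous nilpotent element. After scaling, this would give a nilpotent non-torsion element of some $A^{\mathbb Z}_k$. That group is finitely generated, so the element would be nonzero modulo almost every prime, a contradiction.

Thus the ring is reduced over every prime field. Prime fields are perfect, so it is reduced over every field. ■

We can now deduce Theorem 3.1. By Proposition 1.1(3) we may assume that $\ell=\ell_0$. By Lemma 2.1 we may then replace $U$ by $U/t^\ell U$, whose blocks have sizes $\min(d_a,\ell)$ and whose dimension is at least $\ell$. Under the hypothesis of (1), this space is isomorphic to some $E_{n'}$, and Proposition 3.5 applies. Under the hypothesis of (2), the ring over the algebraic closure of $K$ is reduced and, by Proposition 1.1(5), has irreducible $\operatorname{Proj}$. That ring is therefore a domain, and so is its subring $A_\ell(U)$. ■

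## §4 Demazure Modules and the Hilbert Function

In this section $U=E/t^dE$ and $0<\ell<rd$. Write $\ell=qd+b$ with $0\le b<d$. Let $A^{\mathbb Z}$ be the ring defined over $\mathbb Z$ by the Plücker relations and the shuffle equations. Let $w_j(k)$ be the dimension of the irreducible $GL_r(\mathbb C)$-module with highest weight $(k^j)$.

**Theorem 4.1.** *The ring $A^{\mathbb Z}$ is a domain. Its component of degree $k$ is a free abelian group of rank*
$$w_{q+1}(k)^{\,b}\;w_q(k)^{\,d-b}.$$
*In particular, over every field the shuffle equations span a space of dimension*
$$\binom{rd}{\ell}-\binom{r}{q+1}^{b}\binom{r}{q}^{d-b}.$$

**Proof.** Let $A'$ be the quotient of $A^{\mathbb Z}$ by its torsion ideal. For a prime $p$, the ring $A'\otimes\mathbb F_p$ is a quotient of $A^{\mathbb Z}\otimes\mathbb F_p$, which is a domain by Theorem 3.1. The quotient has the same Hilbert function as $A^{\mathbb Z}\otimes\mathbb Q$. By Proposition 1.1(5), it therefore has the same Krull dimension as $A^{\mathbb Z}\otimes\mathbb F_p$, and so the two rings coincide.

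It follows that $A^{\mathbb Z}_k$ has no $p$-torsion for any $p$, and hence is free. In particular $A^{\mathbb Z}$ embeds in the domain $A^{\mathbb Z}\otimes\mathbb Q$.

We compute the rank over $\mathbb C$. By Theorem 3.1, $A^{\mathbb Z}\otimes\mathbb C$ is the homogeneous coordinate ring of the closure of a $GL_r(\mathbb C[[t]])$-orbit. Up to duality, the coweight of this orbit is
$$(d^q,b)=b\,\omega_{q+1}+(d-b)\,\omega_q .$$
The dual of the component of degree $k$ is spanned by the $k$-th tensor powers of the Plücker vectors of this orbit. It is therefore the Demazure module of level $k$ attached to this coweight.

Fourier and Littelmann [FL] proved that, as an $\mathfrak{sl}_r$-module, the Demazure module of level $k$ for a sum of fundamental coweights is the tensor product of the Demazure modules for the summands. In type $A$, the factor for $\omega_j$ is irreducible of dimension $w_j(k)$. ■

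For $n=8$ and $\ell=4$, the formula gives $70-36=34$ for Jordan type $(2,2,2,2)$ and $70-16=54$ for type $(4,4)$. Both numbers agree with the computations in [HNSS].

## §5 Brauer Characters Outside a Rectangle

The part of Theorem 4.1 in degree one can be read in the setting of [ANY]. Let $r$ be a prime, and let $\mathcal K$ be the direct sum, over $m\ge0$, of the Grothendieck groups of $\mathbb F_r\mathfrak S_m$-modules. It is generated by the classes of the Specht modules $S^\lambda$.

The map $s_\lambda\mapsto[S^\lambda]$ from integral symmetric functions onto $\mathcal K$ is restriction of characters to $r$-regular classes. Over $\mathbb Q$, its kernel is the ideal generated by the power sums $p_r,p_{2r},\dots$ [ANY, §§3, 5].

**Corollary 5.1.** *Keep the notation of Section 4. Let $\mathcal J\subset\mathcal K$ be generated by the $[S^\lambda]$ for which $\lambda$ has more than $\ell$ rows or more than $rd-\ell$ columns. Then $\mathcal K/\mathcal J$ is free abelian of rank*
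$$\binom{r}{q+1}^{b}\binom{r}{q}^{d-b}.$$

**Proof.** Send $u_m$ to $x^m$ and apply the bialternant formula in $x_1,\dots,x_\ell$. This identifies $\bigwedge^\ell U$, over $\mathbb Z$, with the symmetric functions modulo the span of the $s_\lambda$ lying outside the rectangle. The operator $\mathrm{sh}_j$ becomes multiplication by $e_j(x_1^r,x_2^r,\dots)$.

Over $\mathbb Q$, these functions generate the ideal $(p_r,p_{2r},\dots)$. Since $\mathcal K$ is torsion-free, we obtain a surjection $A^{\mathbb Z}_1\to\mathcal K/\mathcal J$ that becomes an isomorphism over $\mathbb Q$. Its source is free by Theorem 4.1, so it is an isomorphism. ■

## References

[ANY] S. Ariki, T. Nakajima and H.-F. Yamada, *Reduced Schur functions and the Littlewood–Richardson coefficients*, J. London Math. Soc. 59 (1999).

[CHV] A. Conca, J. Herzog and G. Valla, *Sagbi bases with applications to blow-up algebras*, J. Reine Angew. Math. 474 (1996).

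[F] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).

[FL] G. Fourier and P. Littelmann, *Tensor product structure of affine Demazure modules and limit constructions*, Nagoya Math. J. 182 (2006).

[FLOTW] O. Foda, B. Leclerc, M. Okado, J.-Y. Thibon and T. Welsh, *Branching functions of $A^{(1)}_{n-1}$ and Jantzen–Seitz problem for Ariki–Koike algebras*, Adv. Math. 141 (1999).

[GK] I. Gessel and C. Krattenthaler, *Cylindric partitions*, Trans. Amer. Math. Soc. 349 (1997).

[H] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).

[HNSS] M. A. Hahn, G. Nebe, M. Stanojkovski and B. Sturmfels, *Subspaces fixed by a nilpotent matrix*, arXiv:2207.00802.

[KLMW] V. Kreiman, V. Lakshmibai, P. Magyar and J. Weyman, *On ideal generators for affine Schubert varieties*, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.

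[M] O. Mathieu, *Formules de caractères pour les algèbres de Kac–Moody générales*, Astérisque 159–160 (1988).

[MWY1] D. Muthiah, A. Weekes and O. Yacobi, *The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman*, Int. Math. Res. Not. (2022).

[MWY2] D. Muthiah, A. Weekes and O. Yacobi, *On a conjecture of Pappas and Rapoport about the standard local model for $GL_d$*, J. Reine Angew. Math. 772 (2021).

[NY] A. Nakayashiki and Y. Yamada, *Kostka polynomials and energy functions in solvable lattice models*, Selecta Math. 3 (1997).

[PR] G. Pappas and M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).

[S] B. Sturmfels, *Algorithms in Invariant Theory*, Springer, 1993.

[W] J. Weyman, *The equations of conjugacy classes of nilpotent matrices*, Invent. Math. 98 (1989).
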